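\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pp}[1]{\par\medskip\noindent(#1)\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof}\ }
\newcommand{\done}{\hfill$\square$}

\begin{document}

\begin{center}
{\LARGE\bf On the category of Harish-Chandra modules for the twisted full
toroidal Lie algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

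\begin{abstract}
We describe the modules with finite dimensional weight spaces, irreducible
or not, over a twisted full toroidal Lie algebra. Up to trivial
subquotients, such a module is the direct sum of a bounded module and of
modules of highest weight type, one for each rational direction. Modulo
trivial modules, the modules of each kind form a category equivalent to a
category $\cO$ for a graded Lie algebra of formal currents and vector
fields. At non-zero level both statements hold exactly, and they give all
integrable modules.
\end{abstract}

\section*{Introduction}

This paper determines the category of modules with finite dimensional
weight spaces, or Harish-Chandra modules, over the twisted full toroidal
Lie algebra $\tau$. The modules need not be irreducible or integrable, the
level is arbitrary, and no Lie torus condition is imposed on the twisting
automorphisms.

The algebra $\tau$ is the analogue of an affine-Virasoro algebra on a torus
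of dimension $n+1$. It consists of a multiloop algebra, the one-forms modulo
exact forms, and the vector fields. For an affine Lie algebra the list of
irreducible modules accounts for every integrable Harish-Chandra module of
non-zero level, because these modules are completely reducible [E]. For
toroidal algebras much is known about irreducible modules. The integrable
ones of non-zero level were classified in [EJ] and [FJ], and for several
automorphisms by Eswara Rao and Batra [EB], whose paper is our starting
point. Level zero is treated in [PE], and realizations are given in [B2] and
[BL]. Without integrability, the irreducible Harish-Chandra modules were
found by Mathieu [M] for the Virasoro algebra, by Billig and Futorny [BF]
for vector fields on a torus, and by Pal [P] for untwisted full toroidal
algebras.

Complete reducibility fails for $\tau$, so these lists do not tell us what a
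general module looks like. The closest results on reducible modules that we
know are those of Martin and Piard [MP1], [MP2] for the Virasoro algebra,
and Billig's description of jet modules [B1]. The latter assumes an
associative action of the algebra of functions. In [EB] such an action is
obtained from irreducibility, and it is not available to us. To our
knowledge the theorems below are new even for the Lie algebra of vector
fields on a torus of dimension at least two.

The paper is organized as follows. In Sections 2 and 3 we attach to a
Harish-Chandra module $V$ a submodule $V^0$ with bounded multiplicities and,
for each primitive integral functional $\nu$, a submodule $V^\nu$ on whose
weights $\nu$ is bounded above. Theorem 3.2 says that
$$V_\lambda=\bigoplus_\nu V^\nu_\lambda\qquad
\mbox{for every weight }\lambda\neq0 .$$
We then fix $\nu$. In Section 4 we prove that products of two operators on
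$V^\nu$ depend polynomially on their degrees along $\ker\nu$. In Section 5
we substitute $t_i=\exp(x_i)$ in those directions. This gives a Lie algebra
$\fk_\nu$ over formal power series and a category $\cO_\nu$ of
$\fk_\nu$-modules. Theorem 6.4 says that, modulo trivial modules, $\cO_\nu$
is equivalent to the category of all possible summands $V^\nu$. The algebra
$\fk_\nu$ contains an Euler vector field, which $\tau$ does not. In Section
7 we use it to grade the modules by finite dimensional spaces and to write
the action of $\tau$ explicitly. The final statements are Theorem 8.1 and,
for integrable modules, Theorem 8.2.

Several ideas come from earlier work. The dimension count in (2.3) is a
variant of one used in [M] and [MZ]. The vectors $\psi_h(v)$ of Section 6
come from the $A$-cover of [BF], and the extension step in Lemma 4.4
replaces the identity for differentiators proved there. Polynomial Lie
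algebras were introduced in [BB]. The passage to $\fk_\nu$ is the passage to
the annihilation algebra of [BDK]. For vector fields and $\nu=0$ the modules
in $\cO_\nu$ are of the kind studied by Rudakov [R]; see [C] for a related
category over polynomial toroidal algebras.

The description has two limitations. It is an equivalence of categories and
not a list of indecomposable modules. Also, in the one coset of weights that
contains zero, it does not record extensions by trivial modules.

\section{Notation and Preliminaries}

\pp{1.1} The ground field is $\CC$, and $\NN=\{0,1,2,\dots\}$. Fix $n\geq1$
and put $Q=\ZZ^{n+1}$, with standard basis $e_0,\dots,e_n$. We write
$(u,k)=\sum u_ik_i$, and $|k|$ for the Euclidean length.

\pp{1.2} Let $\Gamma\subseteq Q$ be a subgroup of finite index. Let
$\fg=\bigoplus_{\overline k\in Q/\Gamma}\fg(\overline k)$ be a finite
dimensional graded Lie algebra with an invariant symmetric form $(\,|\,)$
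such that $(\fg(\overline k)|\fg(\overline l))=0$ unless $k+l\in\Gamma$. In
[EB] the algebra $\fg$ is simple, the grading is given by commuting
automorphisms of orders $m_0,\dots,m_n$, and $\Gamma=\bigoplus m_i\ZZ$. We
also allow $\fg=0$.

\pp{1.3} Let $A$ be the span of the monomials
$t^r=t_0^{r_0}\cdots t_n^{r_n}$ with $r\in\Gamma$. Put
$d_i=t_i\,\partial/\partial t_i$ and $\dd f=\sum_i d_i(f)K_i$. Let
$Z=(\bigoplus_iAK_i)/\dd A$ and $D=\bigoplus_iAd_i$. Fix
$\beta_1,\beta_2\in\CC$. The twisted full toroidal Lie algebra is
$$\tau=\bigoplus_{k\in Q}\fg(\overline k)\otimes t^k\ \oplus\ Z\ \oplus\ D .$$
Here $Z$ commutes with the first two summands, and
\begin{equation}\tag{1.3.1}
\begin{aligned}
{}[X\otimes f,Y\otimes g]&=[X,Y]\otimes fg+(X|Y)\,g\,\dd f,\\
[fd_i,X\otimes g]&=X\otimes fd_i(g),\\
[fd_i,gK_j]&=fd_i(g)K_j+\delta_{ij}\,g\,\dd f,\\
[fd_i,gd_j]&=fd_i(g)d_j-gd_j(f)d_i
-\beta_1d_i(g)\,\dd(d_jf)+\beta_2d_j(g)\,\dd(d_if).
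\end{aligned}
\end{equation}
The subalgebra $\fv=Z\oplus D$ is the higher dimensional Virasoro algebra.
It is the case $\fg=0$, so what we prove for $\tau$ also applies to $\fv$.

\pp{1.4} Write $X(k)=X\otimes t^k$, $K(w,r)=\sum w_it^rK_i$ and
$D(u,r)=\sum u_it^rd_i$. Then $K(r,r)=0$ and
\begin{align}
[D(u,r),X(k)]&=(u,k)X(r+k),\tag{1.4.1}\\
[D(u,r),K(w,s)]&=(u,s)K(w,r+s)+(u,w)K(r,r+s),\tag{1.4.2}\\
[D(u,r),D(v,s)]&=D\big((u,s)v-(v,r)u,\,r+s\big)\tag{1.4.3}\\
&\quad+\big(\beta_2(u,r)(v,s)-\beta_1(u,s)(v,r)\big)K(r,r+s).\notag
\end{align}
The algebra $\tau=\bigoplus_k\tau_k$ is $Q$-graded. Put
$\kappa=\max_k\dim\tau_k$. A change of co-ordinates by $GL(n+1,\ZZ)$ takes
$\tau$ to an algebra of the same form, with another subgroup $\Gamma$.

\pp{1.5} Let $H$ be the span of all $d_i$ and $K_i$. Embed $Q$ in $H^*$ by
$k(d_i)=k_i$, $k(K_i)=0$. A {\it Harish-Chandra module} is a $\tau$-module
$V=\bigoplus_{\lambda\in H^*}V_\lambda$ with finite dimensional weight
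spaces. It splits according to the cosets of $Q$. So we fix $\alpha\in H^*$
and let $\cC$ be the category of Harish-Chandra modules with weights in
$\alpha+Q$. Its {\it level} is $C=(C_0,\dots,C_n)$, where $C_i=\alpha(K_i)$.
A module is {\it trivial} if the Lie algebra acts on it by zero.

\pp{1.6} Let $\cN$ consist of $0$ and the surjective homomorphisms
$Q\to\ZZ$. A module in $\cC$ has {\it type} $0$, or is {\it bounded}, if
$\sup\dim V_\lambda<\infty$. It has {\it type} $\nu\in\cN\setminus\{0\}$ if
$\nu(\lambda-\alpha)$ is bounded above on its weights $\lambda$. Let
$\cC_\nu$ be the full subcategory of modules of type $\nu$.

\pp{1.7} We use the following results on irreducible modules.

\pp{1.7.1} ([M], [MP1]) An irreducible Harish-Chandra module for the
Virasoro algebra is a highest weight module, a lowest weight module, or a
subquotient of a module $L_jv_\mu=(\mu+jb)v_{\mu+j}$ on which the center
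acts by zero. The non-trivial highest and lowest weight modules are not
bounded.

\pp{1.7.2} ([P]) In two or more variables, an irreducible Harish-Chandra
$\fv$-module has type $\nu$ for some $\nu\in\cN$. If it is bounded, then $Z$
acts on it by zero.

\pp{1.7.3} ([BF]) In any number $N$ of variables, an irreducible bounded
$D$-module is a subquotient of a tensor module
$$D(u,r)(y\otimes t^\lambda)=
\Big((u,\lambda)y+\sum_{i,j}r_iu_jE_{ij}\,y\Big)\otimes t^{\lambda+r},$$
where $y$ lies in a finite dimensional $gl_N$-module. If it is non-trivial,
every non-zero element of its coset of $\Gamma$ is a weight.

\section{Smooth vectors}

\pp{2.1} {\bf Lemma} Let $r\in\Gamma$ and $k\in Q$, with $k\neq0$ and
$k\neq r$. Then $[\fv_r,\tau_k]=\tau_{r+k}$.

\pf Choose $u$ with $(u,k)=1$ and $(u,r)\neq1$. By (1.4.1) we get every
$X(r+k)$. Suppose $k\in\Gamma$. Taking in (1.4.2) vectors $u'$, $w$ with
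$(u',k)=0$ and $(u',w)=1$, we get $K(r,r+k)$. The same formula with $u$ then
gives every $K(w,r+k)$. The map $v\mapsto v-(v,r)u$ is invertible, so
(1.4.3) gives every $D(v,r+k)$.\done

\smallskip
In particular $\tau$ is perfect and is generated by the $\tau_k$ with
$k\neq0$. Hence trivial modules are closed under extensions, and a module
killed by $d_0,\dots,d_n$ is trivial.

\pp{2.2} Choose $\rho_0$ so that every ball of radius $\rho_0$ in
$\RR^{n+1}$ contains at least three points of $\Gamma$. Put
$\rho=2\rho_0+1$.

\smallskip\noindent
{\bf Lemma} Let $s\in Q$. The subalgebra generated by the $\tau_k$ with
$|k-s|\leq\rho$ contains $\tau_l$ whenever $|l-js|\leq\rho+j-1$ for some
integer $j\geq1$.

\pf We use induction on $j$, the case $j=1$ being clear. Let $j\geq2$ and
$g=l-js$. On the segment from $0$ to $g$ choose $g'$ with
$|g'|\leq\rho-\rho_0$ and $|g-g'|\leq j-1+\rho_0$. Choose $r\in\Gamma$
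within distance $\rho_0$ of $s+g'$, with $r\neq l$ and $2r\neq l$. Then
$|r-s|\leq\rho$ and
$$|l-r-(j-1)s|\leq j-1+2\rho_0=\rho+j-2 .$$
By Lemma 2.1 we have $\tau_l=[\fv_r,\tau_{l-r}]$, and both factors lie in
the subalgebra.\done

\pp{2.3} Let $V\in\cC$ and $0\neq s\in Q$. Call $v\in V$ {\it $s$-smooth} if
there is an open cone containing $s$ such that $\tau_lv=0$ for all
sufficiently long $l$ in that cone. Since
$\tau_l\tau_kv\subseteq\tau_k\tau_lv+\tau_{l+k}v$, the $s$-smooth vectors
form a submodule $V(s)$. It depends only on the ray through $s$.

The balls $|l-js|\leq j$, $j\geq1$, cover all long vectors of some open cone
around $s$. So by Lemma 2.2 the kernel of the action map
$$V_{\lambda-s}\longrightarrow\bigoplus_{f\in Q,\ |f|\leq\rho}
\operatorname{Hom}(\tau_{s+f},V_{\lambda+f})$$
lies in $V(s)$. Thus for all $\lambda\in\alpha+Q$,
\begin{equation}\tag{2.3.1}
\dim\big(V/V(s)\big)_{\lambda-s}\ \leq\
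\kappa\sum_{|f|\leq\rho}\dim V_{\lambda+f}.
\end{equation}
The right side does not depend on $s$. Call a module $U$ {\it $s$-bounded}
if $\sup_{j\geq0}\dim U_{\lambda-js}<\infty$ for each $\lambda$. By (2.3.1),
applied to the multiples of $s$, the module $V/V(s)$ is $s$-bounded.

\pp{2.4} {\bf Lemma} Let $0\neq r\in\Gamma$. If $V=V(r)$ and $V$ is
$r$-bounded, then $V$ is trivial.

\pf Let $\lambda$ be a weight and let $(u,r)=1$. Since $K(r,jr)=0$ for
$j\neq0$, the elements $L_j=D(u,jr)$ generate a quotient of the Virasoro
algebra. The module $\bigoplus_jV_{\lambda+jr}$ has an irreducible
subquotient $L$ with $L_\lambda\neq0$. Every vector of $L$ is killed by
$L_j$ for large $j$, so $L$ is a highest weight module by (1.7.1). It is
bounded, hence trivial. Thus $\lambda(D(u,0))=0$. These $u$ span
$\CC^{n+1}$, so all $d_i$ kill $V$.\done

\pp{2.5} {\bf Lemma} Let $V$ have type $\nu$ and let $0\neq s\in Q$. If
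$\nu(s)>0$ then $V(s)=V$. If $\nu(s)\leq0$ then $V(s)$ is trivial. In
particular a module of two different types is trivial.

\pf The first statement is clear. For $\nu=0$ the second follows from Lemma
2.4. Let $\nu\neq0$ and $\nu(s)\leq0$, and take $v\in V(s)$ and $l\in Q$.
Every open cone around $s$ contains elements $r\in\Gamma$ with $\nu(r)$
arbitrarily negative. For suitable such $r$, both $\fv_r$ and $\tau_{l-r}$
kill $v$, and $\tau_l=[\fv_r,\tau_{l-r}]$. Hence $\tau v=0$. Finally, for
two different elements of $\cN$ there is an $s$ on which exactly one of them
is positive.\done

\section{Decomposition into types}

\pp{3.1} The restricted dual $V^*=\bigoplus(V_\lambda)^*$ is a
Harish-Chandra module with weights in $-\alpha+Q$. For $0\neq r\in\Gamma$
let $V[r]\subseteq V$ be the annihilator of $V^*(-r)$. Both $V(r)$ and
$V[r]$ are submodules, and both are functorial in $V$.

\smallskip\noindent
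{\bf Proposition} The module $V[r]$ is $r$-bounded, and
$V_\lambda=V(r)_\lambda\oplus V[r]_\lambda$ for all $\lambda\neq0$.

\pf The module $V[r]$ is dual to $V^*/V^*(-r)$, which is $(-r)$-bounded. So
$V[r]$ is $r$-bounded, and $V(r)\cap V[r]$ is trivial by Lemma 2.4. Put
$U=V/(V(r)+V[r])$. It is $r$-bounded, being a quotient of $V/V(r)$. Hence
$U^*$ is a $(-r)$-bounded submodule of $V^*(-r)$. By Lemma 2.4 it is
trivial, and so is $U$.\done

\pp{3.2} For $\nu\in\cN$ put
$$V^\nu=\bigcap_{\nu(r)>0}V(r)\ \cap\bigcap_{\nu(r)\leq0}V[r],$$
where $r$ runs through $\Gamma\setminus\{0\}$. This submodule is functorial
in $V$.

\smallskip\noindent
{\bf Theorem} Let $V\in\cC$. Then $V^\nu$ has type $\nu$, and
$V_\lambda=\bigoplus_{\nu\in\cN}V^\nu_\lambda$ for all $\lambda\neq0$.

\pf For any subset $P\subseteq\Gamma\setminus\{0\}$ put
$V^P=\bigcap_{r\in P}V(r)\cap\bigcap_{r\notin P}V[r]$.

\smallskip\noindent
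{\bf Claim} If $V^P$ has a non-trivial irreducible $\fv$-subquotient $L$ of
type $\nu$, then $P=\{r:\nu(r)>0\}$.

\smallskip
If $r\in P$ then $L=L(r)$, so $\nu(r)>0$ by Lemma 2.5. If $r\notin P$ then
$L$ is $r$-bounded. So $L\neq L(r)$ by Lemma 2.4, and $\nu(r)\leq0$ by Lemma
2.5. This proves the claim.

Fix $\lambda\neq0$. Let $p_r$ be the projection of $V_\lambda$ onto
$V(r)_\lambda$ along $V[r]_\lambda$. If $U$ is a submodule, then Proposition
3.1 for $U$ and functoriality show that $p_r$ preserves $U_\lambda$. Taking
$U=V(s)$ and $U=V[s]$, we see that the $p_r$ commute. Hence
$V_\lambda=\bigoplus_PV^P_\lambda$. If $V^P_\lambda\neq0$, then $V^P$ has an
irreducible $\fv$-subquotient with weight $\lambda$. It is non-trivial, and
it has some type $\nu$ by (1.7.2). By the claim $P=\{r:\nu(r)>0\}$. This set
determines $\nu$, so the decomposition follows.

By Proposition 3.1 the module $V^0(s)$ is trivial for every $s\neq0$. Thus
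(2.3.1) with $\lambda=\alpha$ shows that $V^0$ is bounded.

Let $\nu\neq0$, and let $L$ be a non-trivial irreducible $\fv$-subquotient
of $V^\nu$. By (1.7.2) and the claim, $L$ has type $\nu$. Suppose $L$ has a
weight $\alpha-s$ with $\nu(s)<0$. Then $L(s)=0$ by Lemma 2.5, so (2.3.1)
gives $L_{\alpha+f}\neq0$ for some $|f|\leq\rho$. There are only finitely
many such $L$ up to isomorphism. Indeed $L$ is determined by $L_{\alpha+f}$,
which is a composition factor of the finite dimensional module
$V_{\alpha+f}$ over the degree zero part of $U(\fv)$. Every weight of
$V^\nu$ is a weight of an irreducible $\fv$-subquotient. Therefore $V^\nu$
has type $\nu$.\done

\section{Polynomial fields}

In Sections 4 to 7 we fix $\nu\in\cN$. If $\nu=0$, put $I=\{0,\dots,n\}$. If
$\nu\neq0$, choose co-ordinates with $\nu(k)=k_0$ and put $I=\{1,\dots,n\}$.
Let $\Gamma_\nu=\Gamma\cap\ker\nu$, a lattice of full rank in $\ZZ^I$. The
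letters $\gamma$ and $\xi$ denote cosets of $\Gamma_\nu$ in $Q$ and in
$\alpha+Q$ respectively. A polynomial on such a coset means a polynomial in
the co-ordinates $k_i$, or $\lambda_i=\lambda(d_i)$, with $i\in I$. For
$J\in\NN^I$ put $k^J=\prod_{i\in I}k_i^{J_i}$.

\pp{4.1} Let $E_\gamma=\fg(\overline\gamma)\oplus\CC^{n+1}\oplus\CC^{n+1}$,
where the last two summands are omitted unless $\gamma\subseteq\Gamma$. For
$y=(X,w,u)\in E_\gamma$ and $k\in\gamma$ put $y(k)=X(k)+K(w,k)+D(u,k)$. A
{\it field} of degree $\gamma$ is a map $\gamma\to\tau$ of the form
$k\mapsto\sum_jp_j(k)\,y_j(k)$, a finite sum with polynomials $p_j$. The
{\it span} of a set of fields will always allow polynomial coefficients. For
fields $a$ and $b$ the defining relations give a finite expansion
$$[a(k-s),b(s)]=\sum_Js^Jc_J(k)$$
with uniquely determined fields $c_J$. We call them the {\it coefficients}
of $[a,b]$. The coefficients of $[b,a]$ have the same span.

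A pair of fields $(a,b)$ is {\it local} on a subspace $U$ of a module if
there is a $p$ such that $s\mapsto a(k-s)b(s)v$ is a polynomial of degree at
most $p$, for all $k$ and all $v\in U$. For $V\in\cC$ put
$V_\xi=\bigoplus_{\lambda\in\xi}V_\lambda$.

\pp{4.2} {\bf Theorem} Let $V$ have type $\nu$. Then every pair of fields is
local on every $V_\xi$.

\smallskip
The proof needs a notion of support and one lemma.

\pp{4.3} Let $\mathbb T$ be the torus with co-ordinate ring
$\CC[\Gamma_\nu]$. Consider a vector valued function $f(s_1,\dots,s_q)$, in
which each $s_i$ runs through a coset of $\Gamma_\nu$. The ring
$\CC[\Gamma_\nu]^{\otimes q}$ acts on such functions by translation. Let
$\supp f\subseteq\mathbb T^q$ be the zero set of the annihilator of $f$, and
let $\Delta_{ij}=\{z_i=z_j\}$. The support of a sum lies in the union of the
supports.

\pp{4.3.1} We have $\supp f\subseteq\Delta_{12}$ if and only if there is a
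finite expansion
$$f(s_1,\dots,s_q)=\sum_Js_2^J\,g_J(s_1+s_2,s_3,\dots,s_q).$$
Indeed, the ideal of $\Delta_{12}$ is generated by the difference operators
$t^{-r}\otimes t^r-1$. By the Nullstellensatz the inclusion means that a
power of this ideal kills $f$.

\pp{4.3.2} Suppose $f$ has such an expansion and $\supp f$ lies in a closed
set $Y$. Then
$$\supp g_J\subseteq\{(z,z_3,\dots,z_q):(z,z,z_3,\dots,z_q)\in Y\}.$$
To see this, let $h$ vanish on the set on the right. As a function of
$z_1,z_3,\dots,z_q$ it vanishes on $Y\cap\Delta_{12}$, so a power of it
kills $f$. That power does not translate $s_2$, so it kills every $g_J$.

\pp{4.4} Let $\fv_\nu$ be spanned by the $D(u,r)$ and $K(w,r)$ with
$r\in\Gamma_\nu$ and $u,w\in\CC^I$. If $|I|=1$ and $\beta_1=\beta_2$, we
omit the $K(w,r)$. Thus $\fv_\nu$ is the algebra $\fv$ in $|I|$ variables if
$|I|\geq2$, and it is the Virasoro or the Witt algebra if $|I|=1$. Let $R$
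be the span of the corresponding fields $D(u,\cdot)$ and $K(w,\cdot)$ of
degree $\Gamma_\nu$.

\smallskip\noindent
{\bf Lemma} Let $V$ have type $\nu$. Every pair from $R$ is local on every
$V_\xi$.

\pf We first check that $R$ is spanned by the coefficients of its own
brackets. For $i\neq j$ in $I$ we have
$[D(e_i,k-s),K(e_j,s)]=s_iK(e_j,k)$. If $I=\{1\}$, the coefficient of
$s_1^3$ in $[D(e_1,k-s),D(e_1,s)]$ is $(\beta_2-\beta_1)K(e_1,k)$. This gives
the fields $K(w,\cdot)$ of $R$. Modulo their span, the coefficient of $s_i$
in $[D(e_i,k-s),D(e_i,s)]$ is $2D(e_i,k)$.

By Lemma 2.5 and (2.3.1), applied with $s\in\Gamma_\nu$, the
$\fv_\nu$-module $V_\xi$ is bounded. By (1.7), each of its irreducible
subquotients is killed by $Z\cap\fv_\nu$ and is a subquotient of a tensor
module. All pairs from $R$ are local on such a module, by the formula in
(1.7.3). Moreover there are two weights, at least one of which occurs in
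each irreducible subquotient. So $V_\xi$ has finite length. It remains to
prove the following: if all pairs from $R$ are local on $U'$ and on $U/U'$,
then they are local on $U$.

Let $a,b,c,d\in R$. Write $a_i$ for $a(s_i)$, and regard products as
functions with values in $\operatorname{End}U$. A high power of the ideal of
$\Delta_{12}$ turns $a_1b_2$ into operators which kill $U'$ and map $U$ into
$U'$. The product of two such operators is zero. Hence
$$\supp(a_1b_2c_3d_4)\subseteq\Delta_{12}\cup\Delta_{34},\qquad
\supp(a_1c_3b_2d_4)\subseteq\Delta_{13}\cup\Delta_{24}.$$
The difference of these functions is $a_1[b_2,c_3]d_4$. Let $g$ be a
coefficient of $[b,c]$. By (4.3.2), the function $a_1g_2d_3$ has support in
$Y=\Delta_{12}\cup\Delta_{23}$. Exchanging the roles of $a$ and $d$, the
same holds for $d_3g_2a_1$. Now
$$a_1g_2d_3-d_3g_2a_1=[a_1,d_3]g_2+a_1[g_2,d_3]-d_3[g_2,a_1].$$
The last two terms have support in $Y$ by (4.3.1). Hence so does
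$[a_1,d_3]g_2$. Apply (4.3.2) to the variables $s_1$ and $s_3$. It shows
that $(f,g)$ is local on $U$ for every coefficient $f$ of $[a,d]$. Since
such coefficients span $R$, the lemma follows.\done

\pp{4.5} {\bf Proof of Theorem 4.2} Call a pair good if it is local on every
$V_\xi$. Let $(a,b)$ be good and let $c$ be any field. On each $V_\xi$ the
function
$$[c_3,a_1b_2]=[c_3,a_1]b_2+a_1[c_3,b_2]$$
has support in $\Delta_{12}$. The two terms on the right have supports in
$\Delta_{13}$ and $\Delta_{23}$ respectively. So the first has support in
$\Delta_{12}\cup\Delta_{23}$, and the second in
$\Delta_{12}\cup\Delta_{13}$. By (4.3.2), the pair stays good when $a$ is
replaced by a coefficient of $[c,a]$, or $b$ by a coefficient of $[c,b]$.

Let $R'$ be the smallest set of fields which contains $R$ and is closed
under spans and under taking coefficients of brackets with arbitrary fields.
By Lemma 4.4 and the last paragraph, applied to one entry at a time, all
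pairs from $R'$ are good. We show that $R'$ contains every field.

Fix $i\in I$ and take the coefficient of $s_i$ in $[D(e_i,k-s),y(s)]$. By
(1.4.1) and (1.4.2), $R'$ contains, in every degree, the fields $X(\cdot)$
and the fields $K(e_j,\cdot)$ with $j\neq i$. By (1.4.3) it contains
$D(v+v_ie_i,\cdot)$ modulo fields with values in $Z$. So it contains every
$D(v,\cdot)$ modulo such fields. Choose $j\neq i$ in $\{0,\dots,n\}$. The
coefficient of $s_i$ in
$$[D(e_j,k-s),K(e_j,s)]=s_jK(e_j,k)+K(k-s,k)$$
is $-K(e_i,k)$. As $Z$ is abelian, $K(e_i,\cdot)$ lies in $R'$. Thus $R'$
contains all fields with values in $Z$, and then all $D(v,\cdot)$.\done

\section{The formal toroidal Lie algebra}

\pp{5.1} Let $\CC[[x]]$ be the ring of power series in the $x_i$, $i\in I$,
with its usual topology. Put $B_\gamma=t_0^{\nu(\gamma)}\CC[[x]]$. Let $d_i$
act on $B_\gamma$ as $\partial/\partial x_i$ for $i\in I$. If $\nu\neq0$,
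let $d_0$ act as $t_0\,\partial/\partial t_0$. For $k\in\gamma$ put
$$\iota(t^k)=t_0^{\nu(k)}\exp\Big(\sum_{i\in I}k_ix_i\Big)\in B_\gamma .$$
The map $\iota$ is multiplicative and commutes with every $d_i$. For a
discrete vector space $M$, evaluation at the $\iota(t^k)$ identifies
continuous linear maps $B_\gamma\to M$ with polynomial maps $\gamma\to M$.
In particular the $\iota(t^k)$ span a dense subspace of $B_\gamma$. Define
$$\fk_\gamma=\fg(\overline\gamma)\otimes B_\gamma\ \oplus\
\Big(\bigoplus_{i=0}^nB_\gamma K_i\Big)\Big/\dd B_\gamma\ \oplus\
\bigoplus_{i=0}^nB_\gamma d_i,\qquad
\fk=\fk_\nu=\bigoplus_\gamma\fk_\gamma,$$
where the last two summands are omitted unless $\gamma\subseteq\Gamma$. The
bracket is given by (1.3.1). It is continuous, and $\dd B_\gamma$ is closed
by linear compactness. So by density $\fk$ is a Lie algebra, and $\iota$
defines a homomorphism $\tau\to\fk$. Note that $K_i=\dd x_i$ is zero in
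$\fk$ for $i\in I$.

\pp{5.2} A $\fk$-module $M$ is {\it continuous} if each map
$\fk_\gamma\to M$, $a\mapsto am$, is continuous for the discrete topology on
$M$. A vector $m$ in a $\tau$-module is {\it polynomial} if
$k\mapsto y(k)m$ is a polynomial on $\gamma$, for all $\gamma$ and all
$y\in E_\gamma$. The identity
$y(k)y'(l)m=y'(l)y(k)m+[y(k),y'(l)]m$ shows that the polynomial vectors form
a submodule.

\smallskip\noindent
{\bf Lemma} Restriction along $\iota$ identifies the category of continuous
$\fk$-modules with the category of $\tau$-modules in which every vector is
polynomial.

\pf If $y(k)m=\sum_J\frac{k^J}{J!}\,y_Jm$, let $y\,t_0^{\nu(\gamma)}x^J$ act
as $y_J$. By (5.1) this is the unique continuous extension of the action.
Exact forms act by zero, because a dense set of them does. The expression
$a(bm)-b(am)-[a,b]m$ is continuous in each of $a$ and $b$ separately, and it
vanishes for $a,b\in\iota(\tau)$. So it vanishes identically. The converse
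and the statement on morphisms follow from (5.1).\done

\pp{5.3} {\bf Definition} Put $S=\CC[d_i:i\in I]$. The objects of $\cO_\nu$
are the continuous graded $\fk$-modules $M=\bigoplus_\xi M_\xi$ with the
following properties. Morphisms preserve the grading.

\pp{5.3.1} Each $K_i$ acts by $C_i$. If $\nu\neq0$, then $d_0$ acts on
$M_\xi$ by the common value $\lambda(d_0)$ of the $\lambda\in\xi$.

\pp{5.3.2} Each $M_\xi$ is a finitely generated $S$-module.

\pp{5.3.3} If $\nu\neq0$, then $M_\xi=0$ when $\nu(\xi-\alpha)$ is large.

\pp{5.4} Call a morphism in $\cC_\nu$ or $\cO_\nu$ an {\it almost
isomorphism} if its kernel and cokernel are trivial modules. Equivalently,
they are killed by $H$. In $\cC_\nu$ this means that the morphism is
bijective in every non-zero weight. Inverting the almost isomorphisms gives
the Serre quotients $\overline\cC_\nu$ and $\overline\cO_\nu$ by the trivial
modules. If $C\neq0$, almost isomorphisms are isomorphisms.

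\section{Equivalence of categories}

\pp{6.1} For $\lambda\in\alpha+Q$ let $\fm_\lambda$ be the ideal of $S$
generated by the $d_i-\lambda_i$. For $M\in\cO_\nu$ put
$$F(M)=\bigoplus_\xi\ \bigoplus_{\lambda\in\xi}M_\xi/\fm_\lambda M_\xi .$$
An element of $\tau_k$ maps $\fm_\lambda M_\xi$ into
$\fm_{\lambda+k}M_{\xi+k}$. So $F(M)$ is a $\tau$-module, and the displayed
summands are its weight spaces. By (5.3) it belongs to $\cC_\nu$.

For $V\in\cC_\nu$ put $\widehat V_\xi=\prod_{\lambda\in\xi}V_\lambda$. The
algebra $\tau$ acts componentwise on $\bigoplus_\xi\widehat V_\xi$. Let
$G(V)$ be the submodule of polynomial vectors. By Lemma 5.2 it is a
continuous graded $\fk$-module, and it satisfies (5.3.1) and (5.3.3). There
are natural module maps
$$\eta:M\to GF(M),\quad m\mapsto(m\bmod\fm_\lambda M_\xi)_{\lambda\in\xi},$$
$$\epsilon:FG(V)\to V,\quad m\bmod\fm_\lambda G(V)_\xi\mapsto m_\lambda .$$

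\pp{6.2} For $h=K(w,0)+D(u,0)\in H$ and $r\in\Gamma_\nu$ put
$h(r)=K(w,r)+D(u,r)$. For $\lambda\in\xi$ and $v\in V_\lambda$ define
$$\psi_h(v)=\big(h(\mu-\lambda)v\big)_{\mu\in\xi}\in\widehat V_\xi .$$
The $\mu$-component of $y(k)\psi_h(v)$ is $y(k)h(\mu-\lambda-k)v$. By
Theorem 4.2 it is a polynomial in $k$, of degree bounded in terms of $\xi$
and $\gamma$ alone. Hence $\psi_h(v)\in G(V)$.

\pp{6.3} Let $M$ be a continuous graded $\fk$-module satisfying (5.3.1). For
$m\in M_\xi$ write $h(r)m=\sum_Jr^Jm_J$, so that $m_0=hm$. For
$\lambda\in\xi$ substitute $d_i-\lambda_i$ for $r_i$:
$$\Theta^h_\lambda(m)=\sum_J(d-\lambda)^Jm_J\in M_\xi .$$
For each $p$ choose a finite set $\Sigma_p\subset\xi\setminus\{0\}$ and
elements $\ell_\lambda\in S$, $\lambda\in\Sigma_p$, such that
$g=\sum_\lambda g(\lambda)\ell_\lambda$ for all $g\in S$ of degree at most
$p$. A large grid with its Lagrange polynomials will do.

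\smallskip\noindent
{\bf Lemma}

\pp{6.3.1} $\Theta^h_\lambda(m)\equiv\lambda(h)m$ modulo
$\fm_\lambda M_\xi$.

\pp{6.3.2} $\Theta^h_\lambda$ vanishes on $\fm_\lambda M_\xi$.

\pp{6.3.3} If $r\mapsto h(r)m$ has degree at most $p$, then
$hm=\sum_{\lambda\in\Sigma_p}\ell_\lambda\,\Theta^h_\lambda(m)$.

\pp{6.3.4} If $M=G(V)$, then $\Theta^h_\lambda(m)=\psi_h(m_\lambda)$.

\pf The first statement is clear. For the second, note that
$h(r)(d_i-\lambda_i)m=(d_i-\lambda_i-r_i)h(r)m$, and the substitution sends
the first factor on the right to zero. For the third, interpolation gives
$\sum_\lambda\ell_\lambda(z)(z'-\lambda)^J=(z'-z)^J$ when $|J|\leq p$. On
putting $z=z'=d$, only the term $J=0$ survives. For the last, the
$\mu$-component of $\Theta^h_\lambda(m)$ is
$$\sum_J(\mu-\lambda)^J(m_J)_\mu=\big(h(\mu-\lambda)m\big)_\mu
=h(\mu-\lambda)m_\lambda .$$
\done

\pp{6.4} {\bf Theorem} The functor $G$ takes $\cC_\nu$ to $\cO_\nu$. The
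maps $\eta$ and $\epsilon$ are almost isomorphisms, and $F$ and $G$ induce
mutually inverse equivalences
$\overline\cO_\nu\simeq\overline\cC_\nu$. If $C\neq0$, they are mutually
inverse equivalences $\cO_\nu\simeq\cC_\nu$.

\pf Let $M=G(V)$. We first prove (5.3.2). Let $M'$ be the $S$-module
generated by all $\psi_h(v)$ with $h\in H$, $v\in V_\lambda$ and
$\lambda\in\xi\setminus\{0\}$. By (6.3.3) and (6.3.4),
\begin{equation}\tag{6.4.1}
HM_\xi\subseteq M'.
\end{equation}
By (6.2) a single integer $p$ serves in (6.3.3) for all the generators of
$M'$. Hence $HM'\subseteq M''$, where $M''$ is generated by the $\psi_h(v)$
with $v\in V_\lambda$ and $\lambda\in\Sigma_p$. The $S$-module $M''$ is
finitely generated. Let $h,h'$ run through a basis of $H$. Then
$m\mapsto(hh'm)_{h,h'}$ is an $S$-linear map from $M_\xi$ to a finite sum of
copies of $M''$. Its kernel consists of families concentrated in weight
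zero, so it is finite dimensional. As $S$ is Noetherian, $M_\xi$ is finitely
generated.

Next consider $\epsilon$. Let $\lambda\neq0$ and choose $h$ with
$\lambda(h)=1$. For $v\in V_\lambda$ we have $\psi_h(v)_\lambda=v$, so
$\epsilon$ is onto in weight $\lambda$. If $m\in M_\xi$ and $m_\lambda=0$,
then $\Theta^h_\lambda(m)=0$ by (6.3.4). So $m\in\fm_\lambda M_\xi$ by
(6.3.1). Thus $\epsilon$ is an almost isomorphism.

Now let $M\in\cO_\nu$ be arbitrary. If $\eta(m)=0$, then $Hm=0$ by (6.3.2)
and (6.3.3). If $v\in F(M)_\lambda$ is the class of $m$, then
$\psi_h(v)=\Theta^h_\lambda(\eta(m))=\eta(\Theta^h_\lambda(m))$. So by
(6.4.1), applied to $V=F(M)$, the cokernel of $\eta$ is killed by $H$. Thus
$\eta$ is an almost isomorphism.

It remains to check that $F$ and $G$ preserve almost isomorphisms. An almost
isomorphism in $\cO_\nu$ becomes bijective in degree $\xi$ after
localization at $\fm_\lambda$, for every non-zero $\lambda\in\xi$. So $F$
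takes it to an almost isomorphism. Let $f:V\to V'$ be an almost isomorphism
in $\cC_\nu$. The kernel of $G(f)$ consists of families concentrated in
weight zero. The image of $G(f)$ contains $\psi_h(v')$ for every $v'$ of
non-zero weight, so $H$ kills the cokernel by (6.4.1).\done

\section{The Euler grading}

\pp{7.1} Put $\theta=\sum_{i\in I}x_id_i\in\fk$. In the bracket of $\theta$
with a vector field the terms with $\beta_1$ and $\beta_2$ vanish, since the
$d_j(x_i)$ are constants. So $\operatorname{ad}\theta$ is the grading in
which, for $i\in I$, the symbols $x_i$ and $K_i$ have degree $1$ and $d_i$
has degree $-1$. All other symbols have degree $0$. Each $\fk_\gamma$ is the
product of finite dimensional spaces of degrees $-1,0,1,\dots$

\smallskip\noindent
{\bf Proposition} Let $M\in\cO_\nu$. Then $M_\xi$ is the direct sum of the
generalized eigenspaces of $\theta$. They are finite dimensional, and the
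eigenvalues lie in a finite union of sets $b-\NN$ with $b\in\CC$.

\pf Let $M^{(p)}$ be the space of $m\in M_\xi$ killed by $x^Jd_i$ and
$x^JK_i$ for all $0\leq i\leq n$ and all $|J|>p$. These spaces are stable
under $\theta$, and their union is $M_\xi$. By (6.3.2) and (6.3.3), the
kernel of
$M^{(p)}\to\bigoplus_{\lambda\in\Sigma_p}M_\xi/\fm_\lambda M_\xi$ is killed
by $H$. By (5.3.2) both this kernel and the target are finite dimensional.
So $M^{(p)}$ is finite dimensional, and $\theta$ is locally finite. Hence
$M_\xi$ is generated over $S$ by finitely many generalized eigenvectors.
Each $d_i$, $i\in I$, lowers the eigenvalue by one, and the rest
follows.\done

\pp{7.2} Suppose $\nu=0$ and $C=0$. Then
$\fk=\bigoplus_i\CC d_i\oplus\fk_{\geq0}$, where $\fk_{\geq0}$ is the part
of non-negative Euler degree. A finite dimensional continuous graded
$\fk_{\geq0}$-module $U$ induces a module $S\otimes U$ in $\cO_0$. Its image
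under $F$ is $\bigoplus_\xi\bigoplus_{\lambda\in\xi}U_\xi\otimes t^\lambda$,
a twisted version of a jet module.

Every $M\in\cO_0$ is a quotient of such an induced module. Indeed, take for
$U$ the sum of the generalized eigenspaces whose eigenvalues have real part
above a sufficiently negative constant. Applying this to the kernel as well,
we see that $M$ is the cokernel of a map $S\otimes U'\to S\otimes U$. So, up
to almost isomorphism, a bounded $\tau$-module is given by two finite
dimensional modules and one matrix of polynomials.

\pp{7.3} Suppose $\nu\neq0$ and $C_0\neq0$, and let $M\in\cO_\nu$. The
operators $q_i=C_0^{-1}x_iK_0$, $i\in I$, commute and satisfy
$[d_i,q_j]=\delta_{ij}$. They have Euler degree $1$, so they are locally
nilpotent by Proposition 7.1. The standard lemma on Heisenberg algebras [K,
Lemma 9.13] gives
$$M_\xi=S\otimes\Omega_\xi,\qquad
\Omega_\xi=\{m\in M_\xi:q_im=0\mbox{ for all }i\in I\}.$$
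The space $\Omega_\xi$ is finite dimensional by (5.3.2). Therefore
$F(M)=\bigoplus_\xi\bigoplus_{\lambda\in\xi}\Omega_\xi\otimes t^\lambda$,
with the action
\begin{equation}\tag{7.3.1}
y(k)(\omega\otimes t^\lambda)=\sum_J\frac{k^J}{J!}\,
\big(y\,t_0^{k_0}x^J\cdot\omega\big)\Big|_{d=\lambda+k}\otimes t^{\lambda+k}.
\end{equation}
The sum is finite. This formula plays, for an arbitrary module, the role
that (9.6) of [EB] plays for the highest weight space of an irreducible one.

\section{Final Theorems}

We write $F_\nu$ and $G_\nu$ for the functors attached to $\nu$.

\pp{8.1} {\bf Theorem} Let $\tau$ be any twisted full toroidal Lie algebra
as in (1.3).

\pp{8.1.1} For every $V\in\cC$ there are modules $M_\nu\in\cO_\nu$,
$\nu\in\cN$, and a homomorphism $\bigoplus_\nu F_\nu(M_\nu)\to V$ which is
bijective in every non-zero weight. It is an isomorphism if
$\alpha\notin Q$. Each $M_\nu$ is unique up to isomorphism in
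$\overline\cO_\nu$.

\pp{8.1.2} Suppose $C\neq0$. Then $\cC=0$ unless the functional $(C,\cdot)$
is a complex multiple of some $\nu\in\cN$. In that case
$$\cO_\nu\times\cO_{-\nu}\longrightarrow\cC,\qquad
(M,M')\mapsto F_\nu(M)\oplus F_{-\nu}(M'),$$
is an equivalence of categories. Each of the two summands has the form
(7.3.1).

\pf Take $M_\nu=G_\nu(V^\nu)$ and apply Theorems 3.2 and 6.4. For
uniqueness, let $(M'_\nu)$ be another such family and put
$U=F_\nu(M'_\nu)$. By Lemma 2.5, $U^{\nu'}$ is trivial for $\nu'\neq\nu$. So
the inclusion $U^\nu\to U$ is an almost isomorphism. By functoriality
$U^\nu$ maps into $V^\nu$. Comparing the two decompositions of each
$V_\lambda$, we see that this map is an almost isomorphism. Now use Theorem
6.4.

Let $C\neq0$. The elements $K(r,0)$ with $r\in\Gamma_\nu$ vanish in
$\fk_\nu$. So $\cO_\nu=0$ unless $(C,\Gamma_\nu)=0$, that is, unless
$(C,\cdot)$ is a multiple of $\nu$. There are no non-zero trivial modules of
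level $C$. Hence by Lemma 2.5 there are no non-zero maps between modules of
different types. Thus (8.1.2) follows from Theorems 3.2 and 6.4.\done

\pp{8.2} We return to the setting of [EB]. Suppose that $\fg$ and
$\fg(\overline0)$ are simple and that $(\,|\,)$ is non-degenerate. Let
$\fh(0)$ be a Cartan subalgebra of $\fg(\overline0)$. Call a $\tau$-module
{\it integrable} if $\fh(0)$ is diagonalizable on it and $X(k)$ is locally
nilpotent whenever $X$ has non-zero $\fh(0)$-weight. Through $\iota$ this
definition applies to $\fk_\nu$-modules as well. As in [EB], we now assume
only that the weight spaces for the larger algebra $\fh(0)\oplus H$ are
finite dimensional.

\smallskip\noindent
{\bf Theorem} Let $C\neq0$. Consider the category of integrable weight
modules for $\tau$ with finite dimensional $(\fh(0)\oplus H)$-weight spaces
and with $H$-weights in $\alpha+Q$. If it is non-zero, there is a
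$\nu\in\cN$, depending only on $C$, such that $F_\nu$ is an equivalence from
the category of integrable modules in $\cO_\nu$ onto this category.

\pf Let $V\neq0$ be such a module. Choose $r\in\Gamma$ with $(C,r)\neq0$,
and $u$ with $(u,r)=1$. Then
$$\fg(\overline0)\otimes\CC[t^{r},t^{-r}]\oplus\CC K(r,0)\oplus\CC D(u,0)$$
is an untwisted affine Lie algebra. For each $\lambda$, the space
$\bigoplus_jV_{\lambda+jr}$ is an integrable module for it, of non-zero
level and with finite dimensional weight spaces. Replacing $r$ by $-r$ if
necessary, we may assume that the level is positive. By [E] such a module is
a direct sum of irreducible integrable highest weight modules $L(\Lambda)$.

At a fixed level the restrictions of the $\Lambda$ to $\fh(0)$ form a finite
set. Also $\Lambda-j\delta$ is a weight of $L(\Lambda)$ for all $j\geq0$,
where $\delta$ is the null root. So a summand which meets $V_\lambda$ meets
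one of finitely many $\fh(0)$-weight spaces of $V_\lambda$. Hence only
finitely many summands meet $V_\lambda$, each in a finite dimensional space.
Thus $V\in\cC$.

By (8.1.2) we have $V=V^\nu\oplus V^{-\nu}$, where we choose the sign so
that $\nu(r)>0$. The weights of $V^{-\nu}$ are bounded below on each line
$\lambda+\ZZ r$, and those of $L(\Lambda)$ are not. So $V^{-\nu}=0$.

It remains to see that $F_\nu$ and $G_\nu$ preserve integrability. For
$F_\nu$ this is clear. By (6.3.3) and (6.3.4) with $h=K_0$, the module
$G_\nu(V)$ is generated over $S$ by the vectors $\psi_{K_0}(v)$. Since
$X(k)$ commutes with $Z$, we have $X(k)\psi_{K_0}(v)=\psi_{K_0}(X(k)v)$.
Moreover $X(k)S=SX(k)$, and $\fh(0)$ commutes with $S$. Hence $G_\nu(V)$ is
integrable.\done

\pp{8.3} {\bf Corollary}

\pp{8.3.1} In $\cC$ every extension between non-trivial irreducible modules
of different types splits.

\pp{8.3.2} Up to equivalence, $\overline\cC_\nu$ does not depend on the
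numbers $\alpha(d_i)$, $i\in I$.

\pp{8.3.3} If $\alpha\notin Q$, every module in $\cC_\nu$ is canonically a
direct sum indexed by $\CC/\ZZ$, according to the eigenvalues of $\theta$ on
$G_\nu(V)$.

\pp{8.3.4} Theorems 3.2 and 6.4 hold for the Lie algebra $D$ of vector
fields. In particular, modulo trivial modules, the bounded $D$-modules with
weights in one coset form a category equivalent to that of the continuous
$\operatorname{Der}\CC[[x_0,\dots,x_n]]$-modules which are finitely
generated over $\CC[\partial/\partial x_0,\dots,\partial/\partial x_n]$.

\pf The first statement follows from Theorem 3.2 and Lemma 2.5. For the
second, these numbers enter Definition 5.3 only as labels of the grading.
The third follows from Theorem 6.4 and Proposition 7.1, since the Euler
degrees in $\fk$ are integers. For the last, take $\fg=0$ and $\Gamma=Q$.
The functors $F$ and $G$, and passage to submodules, preserve the property
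that $Z$ acts by zero.\done

\end{document}
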